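\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hh}{\mathcal{H}^{\Gamma}_{\eta,h}(E)}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Random thresholds for homogeneous functionals]
{A random threshold proof of the uniform tail approximation for
homogeneous functionals of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $\xi_{u,\tau}$ be centered Gaussian fields on a compact
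subset of $\R^d$, and let $\Gamma$ be a continuous functional that commutes
with increasing affine maps. D\c{e}bicki, Hashorva and Liu found the
asymptotics of $\pk{\Gamma(\xi_{u,\tau})>g_{u,\tau}}$ as $u\to\infty$,
uniformly in $\tau$. We give a short, self-contained proof of their theorem.
Instead of fixing the value of the field at the origin, we fix the part of the
field that is independent of this value. The exceedance is then squeezed
between two events in which one normal variable passes a threshold, and the
thresholds solve a scalar fixed point equation. No Gaussian concentration
inequality is used, and three of the original hypotheses turn out to be
unnecessary. For Lipschitz functionals the argument gives an exact formula.

\smallskip
{\bf Key Words:} Gaussian random fields; Pickands lemma; homogeneous
functionals; uniform double-sum method; Mills ratio.

\smallskip
{\bf AMS Classification:} Primary 60G15; secondary 60G70

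\section{Introduction}

Let $Y(t)$, $t\ge0$, be a centered stationary Gaussian process with continuous
paths whose covariance is $1-|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, where
$\alpha\in(0,2]$. Write $\Psi$ for the standard normal tail and $B_\alpha$ for
fractional Brownian motion with Hurst index $\alpha/2$. The double-sum proof of
Pickands' theorem \cite{Pic} starts from the local relation
\begin{equation}\label{pick}
\pk{\sup_{t\in[0,Tu^{-2/\alpha}]}Y(t)>u}\sim
\E{\sup_{t\in[0,T]}e^{\sqrt2B_\alpha(t)-t^\alpha}}\Psi(u),\qquad u\to\infty,
\end{equation}
see \cite[Lemma 6.1]{Pit}. A version for threshold-dependent processes, uniform
in an extra parameter, is due to Dieker \cite{Die}. D\c{e}bicki, Hashorva and
Liu \cite[Theorem 2.1]{DHL} extended it from the supremum to continuous
homogeneous functionals $\Gamma$ of Gaussian fields. Their theorem is the local
step of the {\it uniform double-sum method}; see \cite{Nov} for a recent
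extension to families of limiting fields.

For a field $\xi$ and a level $g$, the proof in \cite{DHL} conditions on
$\xi(0)=g-w/g$ and integrates over $w$. It then needs:\\
a) weak convergence of the conditioned fields, uniformly in $w$ and in the
parameter;\\
b) convergence of the integrand outside an exceptional set of values of $w$;\\
c) a truncation of the integral, with Piterbarg's inequality and the Borell--TIS
inequality to bound the remainders.\\
The same integral underlies the exposition \cite{Mic} of \eqref{pick} and the
sojourn analogues in \cite{DHPM,DHLM}. The latest treatment known to us, the
proof of a multidimensional Pickands lemma in \cite[Appendix A]{EA}, also
proceeds by bounding this integral. (Only part of that appendix was available
to us, and our comparison with \cite{EA} is limited to it.)

In this note we condition in the opposite order. We fix the residual $X$ of the
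regression of $\xi$ on $\xi(0)$, suitably scaled and shifted. With
$\rho(t)=1-\E{\xi(t)\xi(0)}$, the probability of $\{\Gamma(\xi)>g\}$ then lies
between the two values of
$$
\E{\Psi(g-\Lambda/g)},\qquad\text{where }\Lambda
\text{ is the least or the greatest solution of }
\Lambda=\Gamma(X+\Lambda\rho).
$$
Since $\rho\to0$ and $\Psi(g-x/g)\sim e^x\Psi(g)$, the limiting constant can be
read off from this formula. Steps b) and c) disappear, and a) reduces to
ordinary weak convergence of one sequence of unconditioned fields. The only
estimate on sample paths is an elementary chaining bound, which we prove in
full.

Several ingredients are classical. Regression on $\xi(0)$ and weak convergence
are common to our proof and to those cited above. Cutting a Gaussian measure
into parallel lines is the stratification method \cite{DLS}. Averaging a tail
ratio over an independent variable is the mechanism of Breiman's lemma
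\cite{Bre}, and chaining goes back to Kolmogorov and Dudley \cite{Dud}. Our
contribution is the fixed point comparison of Proposition \ref{sandwich}, which
lets these ideas work for functionals that are neither monotone nor Lipschitz.

The note is arranged as follows. Section \ref{s.main} states the theorem and the
comparison, and Section \ref{s.appl} specialises them to Lipschitz functionals.
The proofs are in Section \ref{s.proofs}, except for the chaining bound, which
is proved in the Appendix.

\section{Main Result}\label{s.main}

Fix a compact set $E\subset\R^d$ with $0\in E$. We denote by $\norm{\cdot}$ the
supremum norm on $C(E)$ and by $|\cdot|$ the Euclidean norm. Throughout,
$\Gamma:C(E)\to\R$ is continuous and satisfies

\smallskip\noindent
{\bf F:} $\Gamma(cf+b)=c\,\Gamma(f)+b$ for all $f\in C(E)$, $c>0$ and $b\in\R$.

\smallskip\noindent
Then $\Gamma(0)=0$, so $\Gamma$ is bounded on some ball around $0$. By scaling,
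there is $L>0$ such that
\begin{equation}\label{L}
|\Gamma(f)|\le L\norm{f},\qquad f\in C(E).
\end{equation}

For $u>0$ and $\tau$ in a non-empty index set $K_u$, consider levels
$g_{u,\tau}>0$ and fields
$$
\xi_{u,\tau}(t)=\frac{Z_{u,\tau}(t)}{1+h_{u,\tau}(t)},\qquad t\in E.
$$
Here $Z_{u,\tau}$ is a centered Gaussian field with unit variance and continuous
paths, and $h_{u,\tau}\in C(E)$ vanishes at $0$. Put
$$
v_{u,\tau}(s,t)=\tfrac12\,g_{u,\tau}^2\Var\bigl(Z_{u,\tau}(t)-Z_{u,\tau}(s)\bigr).
$$
Our assumptions are the following, with all limits taken as $u\to\infty$.

\smallskip\noindent
{\bf C0:} $\inf_{\tau\in K_u}g_{u,\tau}\to\infty$.\\
{\bf C1:} $\sup_{\tau\in K_u}\norm{g_{u,\tau}^2h_{u,\tau}-h}\to0$ for some
$h\in C(E)$.\\
{\bf V1:} There is a centered Gaussian field $\eta$, possibly degenerate, with
continuous paths and $\eta(0)=0$, such that for each fixed $s,t\in E$
$$
\sup_{\tau\in K_u}\bigl|v_{u,\tau}(s,t)-\Var(\eta(t)-\eta(s))\bigr|\to0 .
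$$
{\bf V2:} There are $G,a>0$ such that $v_{u,\tau}(s,t)\le G|t-s|^a$ for all
large $u$, all $\tau\in K_u$ and all $s,t\in E$.

\smallskip\noindent
As in \cite{DHL}, set
$$
\eta^h(t)=\sqrt2\,\eta(t)-\Var(\eta(t))-h(t),\qquad \Hh=\E{e^{\Gamma(\eta^h)}}.
$$

\begin{theo}\label{main}
If {\bf F}, {\bf C0}, {\bf C1}, {\bf V1} and {\bf V2} hold, then
$\Hh\in(0,\infty)$ and
\begin{equation}\label{claim}
\lim_{u\to\infty}\sup_{\tau\in K_u}
\left|\frac{\pk{\Gamma(\xi_{u,\tau})>g_{u,\tau}}}{\Psi(g_{u,\tau})}-\Hh\right|=0 .
\end{equation}
\end{theo}

\begin{remark}\rm
i) Theorem \ref{main} contains \cite[Theorem 2.1]{DHL}. Conditions {\bf C0} and
{\bf C1} are the same there, and {\bf F} is called {\bf F2}. Conditions {\bf C2}
and {\bf C3} of that paper provide functions $\theta_{u,\tau}$ such that
$v_{u,\tau}/\theta_{u,\tau}\to1$ uniformly in $\tau$ and $s\ne t$, such that
{\bf V1} holds with $\theta_{u,\tau}$ in place of $v_{u,\tau}$, and such that
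$\theta_{u,\tau}(s,t)\le G'\sum_{i}|t_i-s_i|^a$ for large $u$ and $s\neq t$.
Hence, for large $u$ and $s\ne t$, we have
$v_{u,\tau}\le2\theta_{u,\tau}\le 2dG'|t-s|^a$, which is {\bf V2}. Also
$v_{u,\tau}-\theta_{u,\tau}\to0$ uniformly, which gives {\bf V1}.

ii) Three further hypotheses of \cite{DHL} are not needed: the positivity of the
probability in \eqref{claim}, the equicontinuity condition in the second half of
{\bf C3}, and the bound $\Gamma(f)\le c\sup f$ called {\bf F1}. Applied to the
constants $\pm1$, the last one forces $c=1$. Dropping it therefore admits new
functionals, such as $b\sup+(1-b)\inf$ with $b>1$.

iii) If $\Gamma_1,\dots,\Gamma_k$ are continuous and satisfy {\bf F}, so does
their minimum. Thus \eqref{claim} also covers joint exceedances.
\end{remark}

The proof rests on a non-asymptotic comparison. Let $\xi$ be a centered Gaussian
field on $E$ with continuous paths and $\Var(\xi(0))=1$. For $g>0$ define
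\begin{equation}\label{X}
N=\xi(0),\qquad \rho(t)=1-\E{\xi(t)N},\qquad
X=g\bigl(\xi-(1-\rho)N\bigr)-g^2\rho .
\end{equation}

\begin{prop}\label{sandwich}
If $L\norm{\rho}\le1/2$, then the equation
\begin{equation}\label{fix}
w=\Gamma(X+w\rho),\qquad w\in\R,
\end{equation}
has a least solution $\Lambda^-$ and a greatest solution $\Lambda^+$. They
satisfy $|\Lambda^\pm|\le2L\norm{X}$, and
\begin{equation}\label{two}
\E{\Psi(g-\Lambda^-/g)}\le\pk{\Gamma(\xi)>g}\le\E{\Psi(g-\Lambda^+/g)}.
\end{equation}
\end{prop}

\section{Applications}\label{s.appl}

The functionals met in ruin theory, such as $\sup$, $\inf$ and $\sup\inf$, are
Lipschitz. For these, the two bounds in \eqref{two} coincide.

\begin{cor}\label{lip}
Suppose that $\Gamma$ satisfies {\bf F} and is Lipschitz with constant $L$.\\
i) If $L\norm{\rho}\le1/2$, then \eqref{fix} has exactly one solution $\Lambda$,
and $\pk{\Gamma(\xi)>g}=\E{\Psi(g-\Lambda/g)}$.\\
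ii) Under the assumptions of Theorem \ref{main}, let $X_{u,\tau}$ be the field
\eqref{X} built from $\xi_{u,\tau}$ and $g_{u,\tau}$. Then, as $u\to\infty$ and
uniformly in $\tau\in K_u$,
$$
\frac{\pk{\Gamma(\xi_{u,\tau})>g_{u,\tau}}}{\Psi(g_{u,\tau})}
=\E{e^{\Gamma(X_{u,\tau})}}+O(g_{u,\tau}^{-2}).
$$
\end{cor}

\begin{remark}\rm
For $\Gamma=\sup$, equation \eqref{fix} reads $\sup(X-(1-\rho)w)=0$, and its
solution is $\Lambda=\sup\bigl(X/(1-\rho)\bigr)$.
\end{remark}

\section{Proofs}\label{s.proofs}

We write $\Rightarrow$ for convergence in distribution and $\varphi$ for the
standard normal density. From the theory of weak convergence we use only
Prokhorov's theorem, Slutsky's lemma, the continuous mapping theorem, and the
convergence of means under uniform integrability; see \cite{Bil}. The next lemma
is proved in the Appendix.

\begin{lem}\label{chain}
Let $V_n$, $n\ge1$, be centered Gaussian fields on $E$ with continuous paths.
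Suppose that $V_n(0)=0$ and $\Var(V_n(t)-V_n(s))\le2G|t-s|^a$ for all $n,s,t$.
Then $(V_n)$ is tight in $C(E)$, and
$\sup_n\E{e^{\lambda\norm{V_n}}}<\infty$ for every $\lambda>0$.
\end{lem}

\noindent{\bf Proof of Proposition \ref{sandwich}.}
Put $W=g(g-N)$ and $D(w)=\Gamma(X+w\rho)-w$. By \eqref{X} we have
$g(\xi-g)=X+W\rho-W$, so {\bf F} gives
$$
g\bigl(\Gamma(\xi)-g\bigr)=D(W).
$$
The function $D$ is continuous, and $|D(w)+w|\le L\norm{X}+|w|/2$ by \eqref{L}.
Hence $D(w)>0$ for $w<-2L\norm X$ and $D(w)<0$ for $w>2L\norm X$. Its zeros
therefore form a non-empty compact subset of $[-2L\norm X,2L\norm X]$. Moreover,
$D$ is positive to the left of its first zero $\Lambda^-$ and negative to the
right of its last zero $\Lambda^+$. Consequently
$$
\{W<\Lambda^-\}\subset\{\Gamma(\xi)>g\}\subset\{W<\Lambda^+\}.
$$
The variables $\Lambda^\pm$ are semicontinuous, hence measurable, functions of
$X$, because solutions of \eqref{fix} are locally bounded in $X$ and limits of
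solutions are solutions. The field $X$ is jointly Gaussian with $N$ and
uncorrelated with it, so it is independent of $W$. Since
$\pk{W<x}=\Psi(g-x/g)$, we obtain \eqref{two}. \QED

\noindent{\bf Proof of Theorem \ref{main}.}
It suffices to show that the ratio in \eqref{claim} tends to $\Hh<\infty$ along
every sequence $(u_n,\tau_n)$ with $u_n\to\infty$ and $\tau_n\in K_{u_n}$. Fix
such a sequence and index all objects, including those in \eqref{X}, by $n$. We
discard finitely many $n$ whenever convenient.

\smallskip\noindent
{\it\underline{Convergence of $X_n$}.}
Note that $N_n=Z_n(0)$, and set $V_n=g_n(Z_n-N_n)$ and $m_n(t)=v_n(0,t)$. Then
$V_n(0)=0$ and $\Var(V_n(t)-V_n(s))=2v_n(s,t)$. By {\bf V1}, the covariances of
$V_n$ converge to those of $\sqrt2\eta$. By {\bf V2}, Lemma \ref{chain} applies,
and so $V_n\Rightarrow\sqrt2\eta$ in $C(E)$.

The triangle inequality in $L^2$ gives
$|\sqrt{m_n(t)}-\sqrt{m_n(s)}|\le\sqrt{v_n(s,t)}\le\sqrt G\,|t-s|^{a/2}$.
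The pointwise convergence $m_n\to\Var(\eta)$ is therefore uniform. Since
$\E{Z_n(t)N_n}=1-m_n(t)/g_n^2$, the definitions \eqref{X} become
$$
g_n^2\rho_n=\frac{m_n+g_n^2h_n}{1+h_n},\qquad
X_n=\frac{V_n+m_nN_n/g_n}{1+h_n}-g_n^2\rho_n .
$$
By {\bf C0} and {\bf C1}, $\norm{h_n}\to0$ and $g_n^2\rho_n\to\Var(\eta)+h$
uniformly. Hence
\begin{equation}\label{conv}
\norm{\rho_n}=O(g_n^{-2}),\qquad X_n\Rightarrow\eta^h,\qquad
\sup_n\E{e^{\lambda\norm{X_n}}}<\infty\quad\text{for all }\lambda>0 .
\end{equation}
The last claim follows from $\norm{X_n}\le2\norm{V_n}+|N_n|+O(1)$, Lemma
\ref{chain} and the Cauchy--Schwarz inequality.

\smallskip\noindent
{\it\underline{Convergence of the thresholds}.}
Proposition \ref{sandwich} applies for large $n$. Let $(\Lambda_n)$ be either of
the sequences $(\Lambda_n^-)$ and $(\Lambda_n^+)$. As
$|\Lambda_n|\le2L\norm{X_n}$, it follows from \eqref{conv} that
$\sup_n\E{e^{2|\Lambda_n|}}<\infty$ and that $\norm{\Lambda_n\rho_n}\to0$ in
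probability. The continuity of $\Gamma$ now yields
$$
\Lambda_n=\Gamma(X_n+\Lambda_n\rho_n)\Rightarrow\Gamma(\eta^h).
$$
The variables $e^{\Lambda_n}$ are bounded in $L^2$, so
$\E{e^{\Lambda_n}}\to\Hh$, and this limit is finite. It is clearly positive.

\smallskip\noindent
{\it\underline{The Mills ratio}.}
For $g>0$ and $x\in\R$ we have
$\Psi(g-x/g)=g^{-1}\varphi(g)\int_{-\infty}^xe^{y-y^2/(2g^2)}\,dy$. Since
$0\le1-e^{-z}\le z$ for $z\ge0$,
$$
0\le e^x-\frac{g}{\varphi(g)}\Psi(g-x/g)\le
\int_{-\infty}^x\frac{y^2e^y}{2g^2}\,dy
=\frac{e^x(1-x+x^2/2)}{g^2}\le\frac{e^{2|x|}}{g^2}.
$$
Using this with $x=\Lambda_n$ and with $x=0$, we get
\begin{equation}\label{end}
\frac{\E{\Psi(g_n-\Lambda_n/g_n)}}{\Psi(g_n)}
=\frac{\E{e^{\Lambda_n}}+O(g_n^{-2})}{1+O(g_n^{-2})}\longrightarrow\Hh .
\end{equation}
Thus both bounds in \eqref{two}, divided by $\Psi(g_n)$, tend to $\Hh$. This
proves \eqref{claim}. \QED

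\noindent{\bf Proof of Corollary \ref{lip}.}
i) The map $w\mapsto\Gamma(X+w\rho)$ is a contraction, so
$\Lambda^-=\Lambda^+$.

ii) We again work along an arbitrary sequence $(u_n,\tau_n)$. By \eqref{fix},
$|\Lambda_n-\Gamma(X_n)|\le L\norm{\rho_n}|\Lambda_n|$. Both $|\Lambda_n|$ and
$|\Gamma(X_n)|$ are at most $2L\norm{X_n}$, so
$$
\bigl|e^{\Lambda_n}-e^{\Gamma(X_n)}\bigr|\le
2L^2\norm{\rho_n}\,\norm{X_n}\,e^{2L\norm{X_n}} .
$$
By \eqref{conv}, the right-hand side has mean $O(g_n^{-2})$. The claim follows
from i) and \eqref{end}. \QED

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{chain}.}
After rescaling $E$ and changing $G$, we may assume that $|t|\le1$ on $E$. Let
$E_0=\{0\}$. For $k\ge1$, enlarge $E_{k-1}$ to a maximal set $E_k\subset E$ whose
points are more than $2^{-k}$ apart. Every $t\in E$ is within $2^{-k}$ of some
$t_k\in E_k$, and a comparison of volumes shows that $\#E_k\le3^d2^{dk}$.

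Let $M_n$ be the least number in $[0,\infty]$ such that
$$
|V_n(t)-V_n(s)|\le(M_n+2dk)\,|t-s|^{a/2}\qquad
\text{for all }k\ge0\text{ and }s,t\in E_k .
$$
Each variable $(V_n(t)-V_n(s))/|t-s|^{a/2}$ is centered normal with variance at
most $2G$. Bounding a supremum by a sum, we obtain for $\lambda\ge1$
\begin{equation}\label{M}
\E{e^{\lambda M_n}}\le1+\sum_{k\ge0}(\#E_k)^2\,2e^{\lambda^2G}e^{-2dk}
\le1+2\cdot9^de^{\lambda^2G}\sum_{k\ge0}(4/e^2)^{dk}<\infty .
\end{equation}

Now let $s,t\in E$ with $|t-s|\le2^{-j}$. Join $s$ to $t$ through the chain
$\dots,s_{j+1},s_j,t_j,t_{j+1},\dots$. For each $k\ge j$, at most two of its
links are added at level $k$; they have both ends in $E_k$ and length at most
$3\cdot2^{-k}$. By continuity of the paths,
$$
|V_n(t)-V_n(s)|\le(M_n+1)\,\varepsilon_j,\qquad
\varepsilon_j:=2\sum_{k\ge j}(1+2dk)(3\cdot2^{-k})^{a/2}\longrightarrow0
\quad(j\to\infty).
$$
Taking $j=0$ and $s=0$ gives $\norm{V_n}\le(M_n+1)\varepsilon_0$, so the
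exponential moments are bounded by \eqref{M}. On the event $\{M_n\le x\}$, the
path $V_n$ lies in a bounded equicontinuous set that does not depend on $n$.
Since $\sup_n\pk{M_n>x}\to0$ as $x\to\infty$ by \eqref{M}, tightness follows
from the Arzel\`a--Ascoli theorem. \QED

\end{document}
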